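\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\UU{\mathbb U}
\def\e{\varepsilon}
\def\O{\Omega}
\def\o{\omega}
\def\Ge{\mathbf e}
\def\GV{\mathbf V}
\def\GD{\mathbf D}
\def\Ec{\mathcal E}
\def\Jc{\mathcal J}
\def\Hc{\mathcal H}
\def\Kc{\mathcal K}
\def\Wc{\mathcal W}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}

\title{Asymptotic Behavior for Textiles with Frictionless Contact:\\ from Nonlinear Elasticity to Chebyshev Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

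\begin{abstract}
We carry out the simultaneous homogenization and dimension reduction of a plain weave in three-dimensional nonlinear elasticity, at the energy scale of large bending. The yarns are round and are not glued. They may slide and separate, but not interpenetrate, and a gap condition selects the woven configurations. We show that the interlacing pins the crossings, and that the $\Gamma$-limit is finite only on Chebyshev nets which respect an explicit locking angle. The limit energy contains the bending and torsion of the yarns, given by linear cell problems, and a shear energy created by Hertzian contact, which blows up at the locking angle. The gap condition turns out to be inactive. For polyconvex materials, this gives local minimizers of the pure contact problem which converge to minimizers of the net model.
\end{abstract}

\section{Introduction}

Griso, Orlik and Wackerle \cite{GOWvK} showed that a woven structure with glued yarns behaves, under small loads, like a von K\'arm\'an plate. Sliding yarns are treated in \cite{GOW,Loose,Falconi}, in linear elasticity and with contact conditions written in the reference configuration. None of these limits describes the property which distinguishes cloth from paper. In a fabric, the two families of yarns rotate against each other by a finite angle until they lock, and this lets the fabric cover doubly curved surfaces.

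The classical description of this behavior is due to Chebyshev (see \cite{Ghys}). The deformation $y$ of the mid-surface preserves lengths along the yarns, $|\partial_1y|=|\partial_2y|=1$, while the angle between them is free. Rivlin \cite{Rivlin} developed the mechanics of such nets. Bending and twisting stiffness were added by Wang and Pipkin \cite{WP} and by Steigmann and dell'Isola \cite{SdI}. In these theories the pinning of the crossings and the energy are postulated. Rigorous homogenization results for related lattices \cite{AD,AS} concern small displacements and prescribed joints, and the large deformation model of \cite{dI} is obtained heuristically. The recent work \cite{BA} on jammed weaves is geometric and numerical. Nonlinear bending theories have been derived for plates and rods \cite{FJM,MM,BG}, also with homogenization \cite{Neukamm,HNV}, but for bodies without contact. To our knowledge, the Chebyshev model has not been derived from three-dimensional elasticity.

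This paper gives such a derivation. The yarns are tubes of radius about $\kappa\e$ around sinusoidal curves, with spacing $\e$. They may be slightly swollen, so that their stress-free shapes overlap at the crossings by $d\,\e^{9/5}$, where $d\ge0$. We prove (Theorem \ref{main}) that the elastic energy divided by $\e^3$ $\Gamma$-converges to
\begin{equation}\label{intro}
\int_\o\Big(\sum_{\alpha=1}^2\sum_{i=1}^3B_i\,(k^\alpha_i)^2+d^{5/2}\,\Psi(\partial_1y\cdot\partial_2y)\Big)dx',
\end{equation}
defined on the maps $y\in H^2(\o)^3$ with
\[
|\partial_1y|=|\partial_2y|=1,\qquad |\partial_1y\cdot\partial_2y|\le1-2\pi^2\kappa^2 .
\]
The $k_i^\alpha$ are, up to sign, the geodesic torsion, the normal curvature and the geodesic curvature of the yarns of direction $\alpha$. The constants $B_i>0$ come from linear cell problems on one yarn. The function $\Psi$ is even, convex and explicit in terms of elliptic integrals, and it tends to infinity at the locking angle. Thus the inextensibility, the absence of slip, the locking angle and the shear law all follow from the elasticity and the geometry of the yarns. No smallness of the loads is needed.

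Since the yarns are not glued, there is no extension to a plate as in \cite{GOWvK}. We decompose the deformation of each yarn separately and couple the yarns by a rigidity property of the weave. An alternating sum of the offsets between warp and weft vanishes, while non-interpenetration gives all its terms the same sign. The weights in this sum play the role of a self-stress in the theory of tensegrities \cite{CW}. A quantitative form of the same argument shows that the yarns cannot escape the compression, and this produces the shear energy. For the upper bound we mollify the net at scale $\e$ and make the deformation exactly rigid around each contact point. This avoids any approximation by smooth Chebyshev nets.

The last part of the paper concerns the gap condition, which only serves to say that the yarns are woven. We show that the woven configurations form a potential well of depth of order $\e^3$, so that the condition is inactive at minimizers (Theorem \ref{stab}).

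Friction and the flat contact faces of \cite{GOWvK} are not treated. The full $\Gamma$-limit is obtained when interpenetration is forbidden at any range between $\e$ and $o(1)$. If it is forbidden globally, we identify the limit at injective nets, and we leave macroscopic self-contact of the cloth open.

\section{The structure}

Greek indices belong to $\{1,2\}$, and there is no summation convention. We write $x'=(x_1,x_2)$ and $z_\perp=(0,z_2,z_3)$, and we identify $\R^2$ with the plane $x_3=0$. The identity map is $I_d$. The constants $C,c_0>0$ do not depend on $\e$ and may change from line to line.

\subsection{Parameterization of the yarns}

Fix $0<\kappa<1/(\sqrt2\pi)$, so that $\kappa<1/4$, and set
\[
c_*=1-2\pi^2\kappa^2\in(0,1).
\]
For $\sigma=\pm1$ and small $t\ge0$, the middle line and the reference yarn are
\[
\Gamma^\sigma(s)=s\Ge_1+\sigma\kappa\cos(\pi s)\Ge_3,\qquad
Y^\sigma_t=\{z\in\R^3\mid\dist(z,\Gamma^\sigma(\R))<\kappa+t/2\}.
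\]
The curvature of $\Gamma^\sigma$ is at most $\pi^2\kappa<1/(2\kappa)$. Hence the tubes are smooth, and the piece between two planes $z_1=\mathrm{const}$ is a Lipschitz domain. For different $t$ these pieces are uniformly bi-Lipschitz equivalent. Note that $Y_t^\sigma+\Ge_1=Y_t^{-\sigma}$ and $0\in\partial Y_0^\sigma$. We put
\[
Y=Y_0^+,\qquad Y^\#=Y\cap\{-\tfrac12<z_1<\tfrac32\}.
\]

\subsection{Parameterization of the whole structure}

Let $\o=(0,L)^2$, $\e=L/N$ and $\Kc_\e=\{1,\dots,N\}^2$. For $m\in\Kc_\e$, the crossing $x_m=\e(m_1-\frac12,m_2-\frac12,0)$ is the center of a square $\o_m$ of side $\e$. Set $\sigma_m^1=(-1)^{m_1+m_2}=-\sigma_m^2$. Let $O_1=I$, and let $O_2$ be the rotation by $\pi/2$ about $\Ge_3$. Fix $d\ge0$ and put
\[
t_\e=d\,\e^{4/5}.
\]
The yarn of direction $\alpha$ through $x_m$ is
\[
\big(x_m+\e O_\alpha Y_{t_\e}^{\sigma_m^\alpha}\big)\cap(\o\times\R).
\]
It does not change when $m$ is replaced by $m+\Ge_\alpha$. We call it a warp for $\alpha=1$ and a weft for $\alpha=2$.

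If $d=0$, warp and weft just touch at $x_m$. This is Peirce's condition \cite{Peirce} that the two crimp amplitudes add up to the yarn diameter. If $d>0$, the stress-free yarns overlap and have to indent each other. In both cases the structure $\O_\e^*$ is the \emph{disjoint} union of the $2N$ yarns, regarded as separate bodies.

\subsection{Sheared weaves}

A pair $(R^1,R^2)\in SO(3)^2$ is called \emph{admissible} if
\[
R^1\Ge_3=R^2\Ge_3\quad\text{and}\quad |c|\le c_*,\qquad\text{where } c=a\cdot b,\quad a=R^1\Ge_1,\quad b=R^2\Ge_1 .
\]
It defines a \emph{sheared weave}, in which the yarn of direction $\alpha$ through $x_m$ is moved by
\begin{equation}\label{weave}
x\mapsto (a\,|\,b)\,x'_m+R^\alpha O_\alpha^T(x-x_m).
\end{equation}
Up to a rigid motion and the factor $\e$, each of its crossings has the form
\[
D_t^+=R^1Y_t^+,\qquad D_t^-=R^2Y_t^-,\qquad R^1\Ge_3=R^2\Ge_3=\Ge_3 .
\]

\begin{lemma}\label{geom}
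The following holds for small $t$, uniformly over admissible pairs.
\begin{itemize}
\item[(i)] The closures of $D_0^\pm$ meet only at the origin. For every $\rho>0$ and $t\le t(\rho)$, two points $X^\pm\in D_t^\pm$ which are not both in $B(0,\rho)$ satisfy $|X^+-X^-|\ge c_0(\rho)$. Parallel yarns of a sheared weave are at distance at least $\kappa\e$.
\item[(ii)] Near the origin, $D_t^+=\{X_3>h_t^+(X')\}$ and $D_t^-=\{X_3<h_t^-(X')\}$. The functions $h_t^\pm$ are smooth in $(t,X')$, with $h_t^\pm(0)=\mp t/2$ and $\nabla h_t^\pm(0)=0$. The matrix $H_c=\nabla^2(h_0^+-h_0^-)(0)$ has the eigenvectors $a\pm b$ and the eigenvalues
\begin{equation}\label{eig}
\frac{c_*\mp c}{\kappa(1-\pi^2\kappa^2)} .
\end{equation}
\item[(iii)] If $|c|<c_*$, then $D_t^+\cap D_t^-$ lies within $C\sqrt t$ of a segment centered at the origin, of length at most $C\sqrt t\,\min\{(c_*-|c|)^{-1/2},t^{-1/4}\}$.
\end{itemize}
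\end{lemma}

\begin{proof}
The difference of two points on the middle lines is $\Delta=sa-s'b+\kappa Z\Ge_3$, where $Z=\cos\pi s+\cos\pi s'$. We use $4-Z^2\le4(2-Z)$ and $1-\cos\pi s\le\frac{\pi^2}2s^2-c_0\min\{s^4,1\}$. This gives
\begin{equation}\label{quartic}
|\Delta|^2-4\kappa^2\ \ge\ c_*(s^2+s'^2)-2c\,ss'+c_0\min\{s^4+s'^4,1\}.
\end{equation}
For later use, note that the quadratic form on the right is the second order Taylor polynomial of the left side. It is nonnegative exactly when $|c|\le c_*$.

By \eqref{quartic}, $|\Delta|>2\kappa$ unless $s=s'=0$. This proves the first claim of (i). The second follows by compactness, since $|\Delta|\to\infty$ as $|s|+|s'|\to\infty$. The third holds because $|a\times b|\ge\sqrt{1-c_*}>4\kappa$.

At the origin, the principal curvatures of $\partial Y$ are $1/\kappa$ across the yarn and $-\pi^2\kappa/(1-\pi^2\kappa^2)$ along it. Hence
\[
H_c=\frac2\kappa I-\frac{a\otimes a+b\otimes b}{\kappa(1-\pi^2\kappa^2)},
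\]
which gives (ii).

For (iii) we may assume $c\ge0$, after replacing $b$ by $-b$. The quadratic form in \eqref{quartic} then dominates both $(c_*-c)(s^2+s'^2)$ and $\frac{c_*}2(s-s')^2$. A point of $D_t^+\cap D_t^-$ lies in two balls of radius $\kappa+t/2$, centered on the middle lines, with $2\kappa\le|\Delta|<2\kappa+t$. It is therefore within $C\sqrt t$ of the midpoint of the two centers. This midpoint is within $C|s-s'|\le C\sqrt t$ of $\frac s2(a+b)$, and \eqref{quartic} gives the bound on $|s|$.
\end{proof}

The angle $\theta_*=\arccos c_*=2\arcsin(\pi\kappa)$ is the \emph{locking angle}.

\section{The non-linear elasticity problem}

The energy density $W:\R^{3\times3}\to[0,+\infty]$ is a Borel function with $W(F)=+\infty$ for $\det F\le0$. We assume, for some $r>3$, that
\begin{equation}\label{W}
\begin{aligned}
&W(RFR')=W(F)\qquad\text{for all }R,R'\in SO(3),\\
&W(F)\ge c_0\big(\dist^2(F,SO(3))+\dist^r(F,SO(3))\big),\\
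&W(I+G)=Q(G)+o(|G|^2),\qquad Q(G)=\tfrac\lambda2(\operatorname{tr}G)^2+\mu|\sym G|^2 .
\end{aligned}
\end{equation}
Examples with $r=4$ are the St Venant--Kirchhoff law of \cite{GOWvK} and the polyconvex density $|F|^4-9-12\log\det F$.

A deformation $v$ is a $W^{1,r}$ map on each yarn, so it is continuous up to the boundary of each yarn. We write $v^1$ for its restriction to the warps and $v^2$ for its restriction to the wefts.

Fix a range $\ell_\e\in[\e,+\infty]$. We say that $v$ is \emph{non-interpenetrating} if $\det\nabla v>0$ a.e. and, for every ball $B$ of radius $\ell_\e$, almost every point of $\R^3$ has at most one preimage in $\O_\e^*\cap B$. By the area formula, the second requirement is equivalent to
\begin{equation}\label{CN}
\int_{\O_\e^*\cap B}\varphi(v)\det\nabla v\,dx\le\int_{\R^3}\varphi\,dX\qquad\text{for all }0\le\varphi\in C_c(\R^3).
\end{equation}
For $\ell_\e=+\infty$ this is the Ciarlet--Ne\v cas condition \cite{CN}, the usual variational model of frictionless self-contact.

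The textile is clamped along $\gamma=(0,L)\times\{0\}$. Let $\GD_\e$ be the set of non-interpenetrating deformations with $v=I_d$ on the end faces of the wefts in the plane $x_2=0$. This set also contains configurations which are not woven, such as two separate layers. In the spirit of \cite{GOW}, we exclude them by a gap condition:
\[
\gap_m(v)=\frac1\e|v^1(x_m)-v^2(x_m)|,\qquad
\GV_\e=\{v\in\GD_\e\mid\gap_m(v)\le g\ \text{ for all }m\in\Kc_\e\}.
\]
Here $g\in(0,g_0]$ is fixed, and $g_0=g_0(\kappa)$ is the constant of Lemma \ref{rigid}. The yarns may thus slide and separate by a fixed fraction of their spacing.

For $f\in L^2(\o)^3$ we set
\[
\Ec_\e(v)=\frac1{\e^3}\int_{\O_\e^*}W(\nabla v)\,dx,\qquad
\Jc_\e(v)=\e^3\Ec_\e(v)-\e^2\int_{\O_\e^*}f(x')\cdot(v-I_d)\,dx,\qquad
\mathsf m_\e=\inf_{\GV_\e}\Jc_\e .
\]

\section{Preliminary estimates}

\subsection{Decomposition of the yarn deformations}

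We recall the rigidity theorem \cite[Theorem 3.1]{FJM}. If $U$ is a bounded Lipschitz domain and $w\in H^1(U)^3$, there is $R\in SO(3)$ with $\|\nabla w-R\|_{L^2(U)}\le C\|\dist(\nabla w,SO(3))\|_{L^2(U)}$. The constant is uniform over uniformly bi-Lipschitz equivalent domains.

Let $E_m$ be the part of $\Ec_\e(v)$ which comes from the two yarn pieces above $\o_m$, and let $\overline E_m=\sum_{|m'-m|_\infty\le4}E_{m'}$.

\begin{lemma}\label{dec}
Let $v\in\GD_\e$ have finite energy. For all $m$ and $\alpha$, the part $|z_1|<\frac72$ of the yarn of direction $\alpha$ through $x_m$ is deformed according to
\[
v^\alpha(x_m+\e O_\alpha z)=y_m^\alpha+\e R_m^\alpha\big(z+\phi_m^\alpha(z)\big),\qquad y_m^\alpha\in\R^3,\quad R_m^\alpha\in SO(3),
\]
where
\begin{align}
\|\phi_m^\alpha\|_{H^1}^2+\|\nabla\phi_m^\alpha\|_{L^r}^r+\|\phi_m^\alpha\|_{L^\infty}^r&\le C\overline E_m,\label{d1}\\
|R^\alpha_{m+\Ge_\alpha}-R_m^\alpha|^2+\big|\e^{-1}(y^\alpha_{m+\Ge_\alpha}-y_m^\alpha)-R_m^\alpha\Ge_1\big|^2&\le C\overline E_m,\label{d2}\\
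|R_m^2-O_2|^2+\e^{-2}|y_m^2-x_m|^2&\le C\overline E_m\qquad\text{if }m_2=1.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Take $R_m^\alpha$ from the rigidity theorem, and choose $y_m^\alpha$ so that $\phi_m^\alpha$ has mean zero. This gives the $H^1$ bound. The $L^r$ bound follows from $|F-R|^r\le C(|F-R|^2+\dist^r(F,SO(3)))$, and the uniform bound from Morrey's inequality. Comparing the rigid motions of $m$ and $m+\Ge_\alpha$ on their common domain gives \eqref{d2}. Comparing with $I_d$ on the clamped face, by the trace theorem, gives \eqref{d3}.
\end{proof}

\begin{lemma}\label{apriori}
Every $v\in\GV_\e$ satisfies $\|v\|_{L^\infty}\le C(1+\Ec_\e(v)^{1/2})$. In particular, $\Jc_\e(v)\le C\e^3$ implies $\Ec_\e(v)\le C$. If $\Ec_\e(v)\le C$, then
\begin{gather}
|y_m^\alpha-y_{m'}^\beta|\le C\e(1+|m-m'|),\label{lip}\\
\e^2\sum_m\Big|R_m^\alpha\Ge_1-\frac{y^\alpha_{m+J_m\Ge_\alpha}-y_m^\alpha}{\e J_m}\Big|^2\le C\e^2J^2,\label{dq}\\
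\e^2\sum_{|m-m'|_\infty=1}|R_m^\alpha\Ge_1-R_{m'}^\alpha\Ge_1|^2\le C\e.\label{tilt}
\end{gather}
In \eqref{dq}, $J$ is any integer with $1\le J\le N/2$, and $J_m=J$ for $m_\alpha\le N/2$, $J_m=-J$ otherwise.
\end{lemma}

\begin{proof}
The gap condition and \eqref{d1} give $|y_m^1-y_m^2|\le\e(g+C\overline E_m^{1/r})$. Summing \eqref{d2} along the wefts, starting from \eqref{d3}, gives the bound on $v$. The force term is at most $C\e^3\|v-I_d\|_{L^\infty}$, and the second claim follows.

If the energy is bounded, so are all $\overline E_m$, and we obtain \eqref{lip}. By \eqref{d2}, the $m$-th term of the sum in \eqref{dq} is at most $CJ\sum_{|i|\le J}\overline E_{m+i\Ge_\alpha}$. Summation proves \eqref{dq}.

By \eqref{lip}, the difference quotients in \eqref{dq} of two adjacent parallel yarns differ by at most $C/J$. Together with \eqref{d2}, this bounds the left side of \eqref{tilt} by $C(J^{-2}+\e^2J^2)$. We choose $J\simeq\e^{-1/2}$.
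\end{proof}

\subsection{Rigid yarns}

In this subsection $\e=1$, and each yarn is moved by its own rigid motion. The warp $q$ has the middle line $A_q+R_q^1\Gamma^{(-1)^q}$, and the weft $p$ has the middle line $A'_p+R_p^2\Gamma^{-(-1)^p}$. Set
\[
a_q=R_q^1\Ge_1,\quad n_q=R_q^1\Ge_3,\quad b_p=R_p^2\Ge_1,\quad n'_p=R_p^2\Ge_3,\quad
\delta_{pq}=(A_q+pa_q)-(A'_p+qb_p).
\]
The gap at the crossing $(p,q)$ is $|\delta_{pq}|$. With $\sigma_{pq}=(-1)^{p+q}$, the difference of two points of the middle lines near this crossing is
\[
\Delta_{pq}(s,s')=\delta_{pq}+sa_q-s'b_p+\sigma_{pq}\kappa\big(\cos(\pi s)\,n_q+\cos(\pi s')\,n_p'\big).
\]
The offset $\delta_{pq}$ is the sum of a function affine in $p$ and a function affine in $q$. Hence, on every block of $3\times3$ crossings,
\begin{equation}\label{stress}
\sum_{i,j=-1}^1\varpi_{ij}\,\sigma_{p+i,q+j}\,\delta_{p+i,q+j}=0,\qquad \varpi_{ij}=2^{-2-|i|-|j|}.
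\end{equation}
The weights $\varpi_{ij}$ are positive and have sum one.

\begin{lemma}\label{cross}
Let $\nu$ be a unit vector. Assume that $|a_q\times b_p|\ge\kappa$ and that $\eta=|\delta_{pq}|+|n_q-\nu|+|n_p'-\nu|$ is small enough, depending on $\kappa$. Then there are $s,s'$ with $|s|+|s'|\le C\eta$ and $\Lambda_{pq}>0$ such that $\Delta_{pq}(s,s')=\sigma_{pq}\Lambda_{pq}\nu$ and
\begin{equation}\label{height}
\Lambda_{pq}\le2\kappa+\sigma_{pq}\delta_{pq}\cdot\nu+C\big(|a_q\cdot\nu|^2+|b_p\cdot\nu|^2\big)-c_0\big(s^2+s'^2+|n_q-\nu|^2+|n'_p-\nu|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|a_q\cdot\nu|+|b_p\cdot\nu|\le\eta$. So the projection of $sa_q-s'b_p$ onto $\nu^\perp$ is a linear function of $(s,s')$ with bounded inverse. The other terms of $\Delta_{pq}$ have projections bounded by $C\eta$. By Brouwer's theorem, the projection of $\Delta_{pq}$ vanishes at some point with $|s|+|s'|\le C\eta$. There $\Lambda_{pq}=\sigma_{pq}\Delta_{pq}\cdot\nu=2\kappa+O(\eta)$ is positive. To get \eqref{height}, use $\cos(\pi s)\,n_q\cdot\nu\le1-c_0(s^2+|n_q-\nu|^2)$, the same bound for the weft, and Young's inequality for the term $(sa_q-s'b_p)\cdot\nu$.
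\end{proof}

\begin{lemma}\label{rigid}
There is $g_0=g_0(\kappa)>0$ with the following property. Let $p$ and $q$ range over two infinite intervals of $\mathbb Z$, and assume for all $p,q$ that
\[
|\delta_{pq}|\le g_0,\qquad|\Delta_{pq}(s,s')|\ge2\kappa\quad\text{for }|s|,|s'|\le\tfrac14 .
\]
Then the yarns form a sheared weave: all $\delta_{pq}$ vanish, and $(R_q^1,R_p^2)$ is an admissible pair independent of $p$ and $q$.
\end{lemma}

\begin{proof}
The quantity $\delta_{p,q+1}-\delta_{pq}=A_{q+1}-A_q+p(a_{q+1}-a_q)-b_p$ is bounded in $p$. So $a_q=a$ does not depend on $q$. In the same way $b_p=b$.

Taking $s=s'=0$ gives $\kappa|n_q+n_p'|\ge2\kappa-g_0$, whence $|n_q-n'_p|\le C\sqrt{g_0}$. Taking $s=\frac14$ and $s'=\pm\frac14$ gives $\frac14|a\mp b|\ge(2-\sqrt2)\kappa-g_0$. For small $g_0$ we get $|a\pm b|\ge2\kappa$, and so $|a\times b|=\frac12|a+b||a-b|\ge\sqrt2\kappa$. Since $n_q\perp a$ and $n'_p\perp b$, all these normals are within $C\sqrt{g_0}$ of one unit vector $\nu$ orthogonal to $a$ and $b$.

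We apply Lemma \ref{cross}. By assumption $\Lambda_{pq}\ge2\kappa$, and therefore
\[
\sigma_{pq}\delta_{pq}\cdot\nu\ge c_0\big(s^2+s'^2+|n_q-\nu|^2+|n'_p-\nu|^2\big)\ge0
\]
at every crossing. By \eqref{stress}, both sides vanish. Thus $n_q=n'_p=\nu$, $s=s'=0$ and $\delta_{pq}\cdot\nu=0$. Since $\Delta_{pq}(0,0)$ is parallel to $\nu$, we get $\delta_{pq}=0$. Finally, the Taylor polynomial in \eqref{quartic} must be nonnegative, so $|a\cdot b|\le c_*$.
\end{proof}

\subsection{Interlocking of the elastic yarns}

\begin{proposition}\label{lock}
For every $\eta>0$ there are $M\in\mathbb N$ and $\beta>0$ such that the following holds for small $\e$. If $v\in\GV_\e$ has finite energy, $m\in\Kc_\e$ and $\sum_{|m'-m|_\infty\le M}E_{m'}\le\beta$, then
\[
\gap_m(v)\le\eta,\qquad|R_m^1\Ge_3-R_m^2\Ge_3|\le\eta,\qquad|R_m^1\Ge_1\cdot R_m^2\Ge_1|\le c_*+\eta .
\]
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $(\e_k,v_k,m_k)$ with $M=k$, $\beta=1/k$ and $\e_k\to0$. We relabel the crossings so that $m_k$ becomes $(0,0)$ or $(1,0)$, according to its parity. Along a subsequence this label is fixed, and the index sets converge to a product of two intervals of $\mathbb Z$. Both are infinite because $N\to\infty$, even if $m_k$ is on the boundary.

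We rescale the reference and the deformed configuration by $1/\e_k$ around the crossing $m_k$. By \eqref{d1}, \eqref{d2} and the gap condition, a subsequence of the deformations converges locally uniformly on every yarn to a rigid motion. The rotations of Lemma \ref{dec} converge to the rotations of these motions. In the limit $|\delta_{pq}|\le g_0$.

Suppose that $|\Delta_{pq}(s,s')|<2\kappa$ for some $|s|,|s'|\le\frac14$. The two balls of radius $\kappa$ centered at the corresponding points of the reference middle lines lie in the warp and in the weft, within distance $1$ of the crossing. Their limit images have a small closed ball in common. By uniform convergence and Brouwer's theorem, this ball is covered by both images for large $k$. This contradicts non-interpenetration.

So Lemma \ref{rigid} applies, and the three inequalities hold at $m_k$ for large $k$. This is a contradiction.
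\end{proof}

\section{The cell problems}

\subsection{Bending and torsion of a yarn}

Let $H^1_{per}(Y)$ denote the $H^1$ fields on $Y$ which are $2$-periodic in $z_1$. For $k\in\R^3$ let $[k]$ be the matrix of $z\mapsto k\times z$, and define
\begin{equation}\label{cell}
Q^{hom}(k)=\min_{w\in H^1_{per}(Y)}\frac12\int_{Y^\#}Q\big((k\times z_\perp)\otimes\Ge_1+\nabla w\big)\,dz .
\end{equation}
By Korn's inequality there is a minimizer, which can be chosen linear in $k$.

\begin{lemma}\label{rod}
One has $Q^{hom}(k)=\sum_{i=1}^3B_ik_i^2$ with $B_i>0$. If $u\in H^1(Y\cap\{-\frac12<z_1<\frac72\})^3$ satisfies
\begin{equation}\label{quasi}
\nabla u(z+2\Ge_1)=\nabla u(z)+2[k]\quad\text{on }Y^\#,
\end{equation}
then $\frac12\int_{Y^\#}Q(\nabla u)\,dz\ge Q^{hom}(k)$.
\end{lemma}

\begin{proof}
The field $u_k=z_1\,k\times z_\perp+\frac12z_1^2\,k\times\Ge_1$ has the gradient $(k\times z_\perp)\otimes\Ge_1+z_1[k]$, so it satisfies \eqref{quasi}. Every other solution is $u=u_k+z_1\xi+w$ with $\xi\in\R^3$ and $w$ periodic. Since $\sym(\xi_\perp\otimes\Ge_1)$ is the strain of the periodic field $(\xi_\perp\cdot z)\Ge_1$, we may take $\xi=\xi_1\Ge_1$.

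Minimizing over $w$ leaves a quadratic form in $(\xi_1,k)$. By isotropy it is invariant under the following symmetries of $Y$:
\[
z_1\mapsto-z_1,\qquad z_2\mapsto-z_2,\qquad(z_1,z_3)\mapsto(z_1+1,-z_3).
\]
They fix $\xi_1$ and change the signs of $k_1$, of $(k_1,k_3)$ and of $(k_1,k_2)$, respectively. So the form is diagonal, and $\xi_1=0$ is optimal. If $Q^{hom}(k)=0$, then $u_k+w$ has a constant gradient for the minimizer $w$, and \eqref{quasi} gives $k=0$.
\end{proof}

\subsection{The contact of two yarns}

Let $H$ be a positive definite symmetric $2\times2$ matrix, and let $\R^3_\pm=\{\pm\xi_3>0\}$. We define
\begin{equation}\label{hertz}
\Hc(H)=\min\Big\{\sum_\pm\int_{\R^3_\pm}Q(\nabla u^\pm)\,d\xi\ \Big|\ u^\pm\in L^6,\ \nabla u^\pm\in L^2,\ \ u_3^+-u_3^-\ge1-\tfrac12H\xi'\cdot\xi'\text{ on }\{\xi_3=0\}\Big\}.
\end{equation}
If the number $1$ is replaced by $\zeta>0$, the minimum becomes $\zeta^{5/2}\Hc(H)$, by scaling.

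Problem \eqref{hertz} is convex, and its solution is due to Hertz; see \cite[\S4.2]{Johnson}. The minimum is two fifths of the contact force. Let $2A\le2B$ be the eigenvalues of $H$, and let $\mathsf K$, $\mathsf E$ be the complete elliptic integrals with parameter (squared modulus) $\tau\in[0,1)$. Hertz's formulas give
\begin{equation}\label{formula}
\Hc(H)=\frac{4\pi\mu_*}{15}\Big(\frac{\mathsf E}{(1-\tau)\,\mathsf K^3\,(A+B)}\Big)^{1/2},\qquad
\frac BA=\frac{\mathsf E/(1-\tau)-\mathsf K}{\mathsf K-\mathsf E},\qquad\mu_*=\frac{2\mu(\lambda+\mu)}{\lambda+2\mu},
\end{equation}
where the second equation determines $\tau$. In particular, $\Hc$ is continuous and positive. If $A\to0$ and $B$ has a positive limit, then $(1-\tau)\mathsf K\sim A/B$ and $\mathsf K\sim\frac12\log(1/A)$. Hence $\Hc(H)$ is of the order of $A^{-1/2}/\log(1/A)$.

The \emph{shear energy} is
\[
\Psi(c)=\Hc(H_c)\quad\text{for }|c|<c_*,\qquad\Psi(\pm c_*)=+\infty .
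\]
In its principal axes $H_c$ is affine in $c$, by \eqref{eig}. So $\Psi$ is convex, and it is even. Moreover,
\begin{equation}\label{Psi}
\Psi(c)=\lim_{\eta\downarrow0}\Hc(H_c+\eta I),\qquad
\Psi(c)\ge c_0\frac{l_c}{\log l_c},\quad\text{where } l_c=3+(c_*-|c|)^{-1/2}.
\end{equation}

The next two lemmas connect $\Psi$ with the nonlinear energy at a crossing. The first is a linearization in the manner of \cite{DNP}. The passage from non-interpenetration to a linear contact condition is studied in \cite{ADF} in the context of fracture.

\begin{lemma}\label{Hlow}
Let $t=t_k\downarrow0$, and let $(R^1,R^2)$ be admissible with $R^\alpha\Ge_3=\Ge_3$. Let $D_k^+$ and $D_k^-$ be the images of $Y_t^+$ and $Y_t^-$ under rigid motions converging to $R^1$ and $R^2$. Assume that their middle lines contain two points which converge to $\pm\kappa\Ge_3$ and whose difference is $\Lambda_k\Ge_3$, where
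\[
\Lambda_k\le2\kappa+(1-\zeta)t,\qquad\zeta>0 .
\]
Let $B$ be a small ball centered at $0$. Assume that the maps $I_d+U_k^\pm$ are non-interpenetrating on the disjoint union of the sets $D_k^\pm\cap B$, and that on these sets
\[
\|U_k^\pm\|_{L^6}^2+\|\nabla U_k^\pm\|_{L^2}^2+\|\nabla U_k^\pm\|_{L^r}^r\le Ct^{5/2}.
\]
Then
\[
\liminf_{k\to\infty}\ t^{-5/2}\sum_\pm\int_{D_k^\pm\cap B}W(I+\nabla U_k^\pm)\,dX\ge\zeta^{5/2}\Psi(c).
\]
\end{lemma}

\begin{proof}
\textit{Step 1. Blow-up.} Near $0$, the sets $D_k^\pm$ are bounded by graphs $h_k^\pm$ which converge to $h_0^\pm$ in $C^2$. The two given points have the same projection $X_k'$, which tends to $0$. Each tube contains the ball of radius $\kappa+t/2$ around its point, so $(h_k^+-h_k^-)(X_k')\le-\zeta t$.

Fix $\eta>0$ and set $H=H_c+\eta I$. On a fixed disc, $\nabla^2(h_k^+-h_k^-)\le H$ for large $k$. Also $\nabla(h_k^+-h_k^-)(X_k')\to0$. We expand at $X_k'$ and complete the square. This yields points $X_k^*\to0$ such that, on this disc,
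\[
(h_k^+-h_k^-)(X')\le-\zeta t+\tfrac12H(X'-X_k^*)\cdot(X'-X_k^*).
\]
Put $X=(X_k^*,h_k^+(X_k^*))+\sqrt t\,\xi$, $u_k^\pm(\xi)=t^{-1}U_k^\pm(X)$ and $\psi(\xi')=\zeta-\frac12H\xi'\cdot\xi'$. In any fixed ball of the variable $\xi$, and for large $k$, the two bodies contain the sets
\[
\O_k^+=\{\xi_3>\wh h_k(\xi')\},\qquad\O_k^-=\{\xi_3<\wh h_k(\xi')+\sqrt t\,\psi(\xi')\}.
\]
Here $\wh h_k$ is the rescaled graph $h_k^+$, which tends to $0$ locally uniformly. The deformations become $\xi+\sqrt t\,u_k^\pm$. By scaling and interpolation,
\[
\|u_k^\pm\|_{L^6}+\|\nabla u_k^\pm\|_{L^2}\le C,\qquad\int|\sqrt t\,\nabla u_k^\pm|^3\,d\xi\le Ct .
\]
Along a subsequence, $u_k^\pm$ and $\nabla u_k^\pm$, extended by zero outside $\O_k^\pm$, converge weakly in $L^2_{loc}$. The limits are a field $u^\pm\in L^6(\R^3_\pm)^3$ and its gradient, which is in $L^2$.

\textit{Step 2. The contact condition.} Let $0\le\varphi\in C_c^\infty(\R^3)$. We have the pointwise expansion
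\[
\varphi(\xi+\sqrt t\,u)\det(I+\sqrt t\,\nabla u)=\varphi+\sqrt t\,\dv(\varphi u)+O\big(t|u|^2+t|\nabla u|^2+|\sqrt t\,\nabla u|^3\big).
\]
We insert it in the inequality \eqref{CN} for the sets $\O_k^\pm$, restricted to a ball containing the support of $\varphi$. This gives
\[
\int_{\R^2}\int_{\wh h_k}^{\wh h_k+\sqrt t\psi}\varphi\,d\xi_3\,d\xi'+\sqrt t\sum_\pm\int_{\O_k^\pm}\dv(\varphi u_k^\pm)\,d\xi\le Ct .
\]
Divide by $\sqrt t$, pass to the limit, and apply the divergence theorem in $\R^3_\pm$. We find $\int_{\{\xi_3=0\}}\varphi\,(\psi-u_3^++u_3^-)\le0$. Hence $u_3^+-u_3^-\ge\psi$.

\textit{Step 3. The energy.} Let $\chi_k$ be the indicator function of $\{|\nabla u_k^\pm|\le t^{-1/4}\}$. By \eqref{W},
\[
t^{-1}W(I+\sqrt t\,\nabla u_k^\pm)\ge Q(\chi_k\nabla u_k^\pm)-o(1)|\nabla u_k^\pm|^2,
\]
and $\chi_k\nabla u_k^\pm$ converges weakly to $\nabla u^\pm$. By lower semicontinuity on larger and larger balls, the lower limit is at least $\zeta^{5/2}\Hc(H_c+\eta I)$. We let $\eta\to0$ and use \eqref{Psi}.
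\end{proof}

\begin{lemma}\label{Hup}
Let $\eta>0$ and $0<c'<c_*$. For all sufficiently small $t>0$ and all admissible pairs with $|c|<c_*$, there are fields $U^\pm$ supported in $B(0,Ct^{1/4})$, with $\|U^\pm\|_{W^{1,\infty}(\R^3)}\le t^{1/4}$, such that the sets $(I_d+U^\pm)(D_t^\pm)$ are disjoint and
\[
t^{-5/2}\sum_\pm\int_{D_t^\pm}W(I+\nabla U^\pm)\,dX\le
\begin{cases}(1+\eta)\Psi(c)&\text{if }|c|\le c',\\ C\,\Psi(c)&\text{if }|c|>c'.\end{cases}
\]
The constant $C$ does not depend on $\eta$ or $c'$.
\end{lemma}

\begin{proof}
In both constructions, $I_d+U^\pm$ are homeomorphisms which equal the identity outside a small ball containing $D_t^+\cap D_t^-$. So it suffices to check disjointness in that ball.

\textit{Step 1. The case $|c|\le c'$.} We work in the principal axes of $H_c$ and write $\psi_c=1-\frac12H_c\xi'\cdot\xi'$. Fix $\bar c\in[-c',c']$ and extend the minimizer of \eqref{hertz} for $H_{\bar c}$ by reflection. Multiply it by a cut-off function of large radius. This preserves the constraint, since $\psi_{\bar c}<0$ far away, and it changes the energy little, since $u^\pm\in L^6$. Then mollify, first in $\xi'$ and then in $\xi_3$. The constraint is now violated by at most a uniformly small amount. Finally, add to $u_3^+$ a small multiple of a nonnegative cut-off function which equals $1$ on a large disc. We obtain $u^\pm\in C_c^\infty(\R^3)^3$ with energy less than $(1+\eta)\Psi(\bar c)$ and with $u_3^+-u_3^->\psi_{\bar c}$ on the whole plane. Both strict inequalities persist for $c$ near $\bar c$. Hence finitely many pairs $u^\pm$ suffice for all $|c|\le c'$.

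Set $U^\pm(X)=t\,u^\pm(X/\sqrt t)$. For bounded $\xi'$, the deformed boundaries are graphs whose heights above $\sqrt t\,\xi'$ are $h_t^\pm(\sqrt t\,\xi')+t\,u_3^\pm(\xi',0)+O(t^{3/2})$. By Lemma \ref{geom}(ii), the difference of these heights is
\[
t\,(u_3^+-u_3^--\psi_c)+O(t^{3/2})>0 .
\]
So the images are disjoint. By \eqref{W}, the scaled energy converges to $\sum_\pm\int_{\R^3_\pm}Q(\nabla u^\pm)$, uniformly in $c$.

\textit{Step 2. The case $|c|>c'$.} Let $l=3+\min\{(c_*-|c|)^{-1/2},t^{-1/4}\}$, and let $S$ be the segment of Lemma \ref{geom}(iii). Choose $C_1$ so that $\varrho=\dist(\cdot,S)/(C_1\sqrt t)$ is at most $1$ on $D_t^+\cap D_t^-$. Since $h_0^+\ge h_0^-$, we have $h_t^--h_t^+<C_2t$ for some $C_2$. Define
\[
\varphi=\min\Big\{1,\Big(1-\frac{\log\varrho}{\log l}\Big)_+\Big\},\qquad U^+=C_2t\,\varphi\,\Ge_3,\qquad U^-=0 .
\]
Then $|\nabla U^+|\le C\sqrt t$, so $I_d+U^+$ is increasing on every vertical line. It moves no point downwards, and it lifts the graph of $h_t^+$ by $C_2t$ wherever $h_t^+<h_t^-$. Hence the images are disjoint. The energy is at most
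\[
Ct^2\int|\nabla\varphi|^2\,dX\le Ct^{5/2}\int_1^l\frac{l\varrho+\varrho^2}{\varrho^2\log^2l}\,d\varrho\le Ct^{5/2}\frac l{\log l}.
\]
Since $3\le l\le l_c$, the estimate follows from \eqref{Psi}.
\end{proof}

\section{Asymptotic behavior}

\subsection{The limit fields}

The limit space is the set of clamped Chebyshev nets
\[
\UU=\big\{y\in H^2(\o)^3\ \big|\ |\partial_1y|=|\partial_2y|=1,\ \ |\partial_1y\cdot\partial_2y|\le c_*\text{ a.e.},\quad y=I_d,\ \partial_2y=\Ge_2\text{ on }\gamma\big\}.
\]
For $y\in\UU$ we define the normal, the frames of the yarns and their curvatures by
\[
n=\frac{\partial_1y\times\partial_2y}{|\partial_1y\times\partial_2y|},\qquad
R^\alpha=(\partial_\alpha y\,|\,n\times\partial_\alpha y\,|\,n)\in H^1(\o;SO(3)),\qquad[k^\alpha]=(R^\alpha)^T\partial_\alpha R^\alpha .
\]
The limit energy, which is \eqref{intro}, is
\[
\Ec(y)=\int_\o\Wc(y)\,dx',\qquad\Wc(y)=Q^{hom}(k^1)+Q^{hom}(k^2)+d^{5/2}\Psi(\partial_1y\cdot\partial_2y).
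\]
The last term is omitted if $d=0$. Differentiating the constraints shows that $\partial_{12}y$ is normal, so $\partial_{12}y=-(\partial_2y\cdot\partial_1n)\,n$. Hence
\begin{equation}\label{hess}
|\nabla^2y|\le C(|k^1|+|k^2|).
\end{equation}

We write $v_\e\to y$ if $\sup_{x\in\O_\e^*}|v_\e(x)-y(x')|\to0$. Let $R_\e^\alpha$ be the function equal to $R_m^\alpha$ on $\o_m$.

\begin{lemma}\label{comp}
Let $v_\e\in\GV_\e$ satisfy $\Ec_\e(v_\e)\le C$. Then there are a subsequence and $y\in\UU$ such that $v_\e\to y$ and
\begin{equation}\label{conv}
R_\e^\alpha\to R^\alpha\ \text{ strongly in }L^2(\o),\qquad
\frac{R_\e^\alpha(\cdot+\e\Ge_\alpha)-R_\e^\alpha}\e\rightharpoonup\partial_\alpha R^\alpha\ \text{ weakly in }L^2_{loc}(\o).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The tangents.} By \eqref{d1}, \eqref{d3}, \eqref{lip} and the Arzel\`a--Ascoli theorem, a subsequence converges to a Lipschitz map $y$ with $y=I_d$ on $\gamma$. In \eqref{dq} we let $\e J\to h>0$. The upper limit of the $L^2$ distance between $R_\e^\alpha\Ge_1$ and a difference quotient of $y$ with step $\pm h$ is then at most $Ch$. Letting $h\to0$, we obtain $R_\e^\alpha\Ge_1\to\partial_\alpha y$ strongly in $L^2$. In particular $|\partial_\alpha y|=1$.

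\textit{Step 2. The normals.} For each $\eta$, the hypothesis of Proposition \ref{lock} fails only at a bounded number of crossings. Hence $|\partial_1y\cdot\partial_2y|\le c_*$, and the normals $n_\e^\alpha=R_\e^\alpha\Ge_3$ satisfy $\|n_\e^1-n_\e^2\|_{L^2}\to0$. By \eqref{d2},
\[
\|n_\e^\alpha(\cdot+h\Ge_\alpha)-n_\e^\alpha\|_{L^2}\le C(|h|+\e).
\]
So each normal satisfies this estimate in both directions, up to an error which tends to zero uniformly in $h$. By the Riesz--Kolmogorov theorem, both converge along a subsequence to some $n_0\in H^1(\o)^3$. Thus $R_\e^\alpha$ converges strongly to $R_0^\alpha=(\partial_\alpha y\,|\,n_0\times\partial_\alpha y\,|\,n_0)$. By \eqref{d2}, the difference quotients converge weakly to $\partial_\alpha R_0^\alpha\in L^2(\o)$.

\textit{Step 3. Regularity and orientation.} We now know that $\partial_{11}y,\partial_{22}y\in L^2(\o)$. This property is preserved by higher order reflections across the sides of $\o$ and by a cut-off. The Fourier transform then gives $y\in H^2(\o)^3$. By \eqref{d3}, the bound on the difference quotients of $R_\e^2$ persists if we extend $R_\e^2$ by $O_2$ below $\gamma$. So $R_0^2=O_2$ on $\gamma$, and $y\in\UU$. The function $n_0\cdot n$ belongs to $H^1(\o)$, takes the values $\pm1$, and equals $1$ on $\gamma$. Hence $n_0=n$.
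\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{low}
In the situation of Lemma \ref{comp}, every open set $\o'\subset\o$ satisfies
\[
\liminf_{\e\to0}\sum_{x_m\in\o'}E_m\ge\int_{\o'}\Wc(y)\,dx' .
\]
\end{lemma}

\begin{proof}
We pass to a subsequence which realizes the lower limit. For small $\rho>0$ we split $E_m=E_m'+E_m''$, where $E_m''$ is the energy in the ball $B(x_m,\rho\e)$.

\textit{Step 1. Bending and torsion.} We use an unfolding \cite{CDG} along the yarns. Fix $\alpha$. The rectangles $\o_m\cup\o_{m+\Ge_\alpha}$ with $\sigma_m^\alpha=1$ tile $\o$ up to a boundary layer. For $x'$ in such a rectangle, set
\[
u_\e(x',z)=\e^{-1}\phi_m^\alpha(z),\qquad z\in Y\cap\{-\tfrac12<z_1<\tfrac72\}.
\]
Near the boundary, where this is not defined, we set $u_\e=0$. By \eqref{d1}, a subsequence converges weakly in $L^2(\o;H^1)$ to some $u$.

Let $m'=m+2\Ge_\alpha$. Comparing the two expressions of $\nabla v_\e^\alpha$ given by Lemma \ref{dec}, we get for $z\in Y^\#$
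\[
\nabla_zu_\e(x',z+2\Ge_1)=(R_m^\alpha)^T\frac{R_{m'}^\alpha-R_m^\alpha}\e+(R_m^\alpha)^TR_{m'}^\alpha\,\nabla_zu_\e(x'+2\e\Ge_\alpha,z).
\]
By \eqref{conv}, the limit $u(x',\cdot)$ satisfies \eqref{quasi} with $k=k^\alpha(x')$.

The energy density equals $W(I+\e\nabla_zu_\e)$, and each rectangle has the area $2\e^2$. We truncate at $|\nabla_zu_\e|\le\e^{-1/2}$ and argue as in Step 3 of Lemma \ref{Hlow}. It follows that the yarns of direction $\alpha$ contribute at least
\[
\frac12\int_{\o'}\int_{Y^\#\setminus(B(0,\rho)\cup B(\Ge_1,\rho))}Q(\nabla_zu)\,dz\,dx'
\]
to $\liminf\sum_{x_m\in\o'}E_m'$. The field $u$ does not depend on $\rho$. By Lemma \ref{rod}, the limit of this integral as $\rho\to0$ is at least $\int_{\o'}Q^{hom}(k^\alpha)\,dx'$.

\textit{Step 2. The overlap in a block.} It remains to show, for $d>0$ and every $\rho$, that
\begin{equation}\label{shearlow}
\liminf_{\e\to0}\sum_{x_m\in\o'}E_m''\ge d^{5/2}\int_{\o'}\Psi(\partial_1y\cdot\partial_2y)\,dx' .
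\end{equation}
For $x'\in\o_m$, away from the boundary, define
\[
\mathsf h_\e(x')=\e^{-2}\sum_{|j|_\infty\le1}\varpi_jE''_{m+j},\qquad
\mathsf r_\e(x')=\sum_{|j|_\infty\le1}\Big(\e^{-2}\overline E_{m+j}+\e^{-1}\sum_\alpha|R_{m+j}^\alpha\Ge_1-R_m^\alpha\Ge_1|^2\Big).
\]
By \eqref{tilt}, $\mathsf r_\e$ is bounded in $L^1$. By Proposition \ref{lock}, \eqref{d1} and \eqref{conv}, we may assume for a.e.\ $x'$ and all $|j|_\infty\le1$ that
\[
R_{m+j}^\alpha\to R^\alpha(x'),\qquad\e^{-1}|y^1_{m+j}-y^2_{m+j}|\to0,\qquad\text{where }m=m(x',\e).
\]
Fix such a point $x'$, and consider any subsequence along which $\mathsf r_\e(x')$ is bounded. We claim that along it
\begin{equation}\label{claim}
\liminf\mathsf h_\e(x')\ge d^{5/2}\Psi(\partial_1y\cdot\partial_2y)(x').
\end{equation}

Six yarns pass through the block of $3\times3$ crossings centered at $m$. We rescale by $1/\e$ and attach to each yarn the rigid motion of Lemma \ref{dec} at its middle crossing. By \eqref{d2}, the offsets $\delta_{pq}$ of these rigid yarns tend to zero. Let $\nu$ be the unit vector orthogonal to $R_m^1\Ge_1$ and $R_m^2\Ge_1$ which converges to $n(x')$. The bound on $\mathsf r_\e(x')$ gives $|a_q\cdot\nu|^2+|b_p\cdot\nu|^2\le C\e$. We apply Lemma \ref{cross} at the nine crossings and sum with the weights $\varpi_j$. By \eqref{stress}, the offsets cancel, and
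\[
\sum_j\varpi_j\Lambda_j\le2\kappa+C\e .
\]
Write $\Lambda_j=2\kappa+(1-\zeta_j^\e)t_\e$. Along a further subsequence, $(\zeta_j^\e)_+\to\zeta_j\in[0,+\infty]$. Since $\e/t_\e\to0$, we have $\sum_j\varpi_j\zeta_j\ge1$.

\textit{Step 3. Conclusion.} The deviations from the six rigid motions obey \eqref{d1} with $\overline E\le C\e^2=Cd^{-5/2}t_\e^{5/2}$. At each crossing with $\zeta_j>0$, we choose coordinates in which $\sigma_{pq}\nu=\Ge_3$ and apply Lemma \ref{Hlow} in the ball of radius $\rho/2$, with any $\zeta<\zeta_j$. This gives
\[
\liminf\e^{-2}E''_{m+j}\ge d^{5/2}\zeta_j^{5/2}\Psi(\partial_1y\cdot\partial_2y)(x').
\]
By Jensen's inequality $\sum_j\varpi_j\zeta_j^{5/2}\ge1$, and \eqref{claim} follows.

Consequently, for every $\eta>0$, the pointwise lower limit of $\mathsf h_\e+\eta\,\mathsf r_\e$ along the whole sequence is at least $d^{5/2}\Psi(\partial_1y\cdot\partial_2y)$ a.e. On a compact subset of $\o'$, the integral of $\mathsf h_\e$ is at most $\sum_{x_m\in\o'}E_m''$ for small $\e$. Fatou's lemma and $\eta\to0$ give \eqref{shearlow}.
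\end{proof}

\subsection{The recovery sequence}

We first note that nets are locally injective.

\begin{lemma}\label{bilip}
There is $\eta_0>0$, depending only on $\kappa$, with the following property. Let $y\in H^2(S)^3$ satisfy $|\partial_\alpha y|=1$ and $|\partial_1y\cdot\partial_2y|\le c_*$ on a square $S$. If $\|\nabla^2y\|_{L^2(S)}\le\eta_0$, then $|y(x)-y(\bar x)|\ge c_0|x-\bar x|$ on $\overline S$.
\end{lemma}

\begin{proof}
Take a square $S'\subset\overline S$ of side $|x-\bar x|_\infty$ containing both points, and let $F$ be the mean of $\nabla y$ on it. By Poincar\'e's inequality, $F$ is within $C\eta_0$ of a value of $\nabla y$. These values are injective matrices, uniformly since $c_*<1$. The embedding $H^2\subset C^0$ and scaling give $|y(x)-y(\bar x)-F(x-\bar x)|\le C\eta_0|x-\bar x|$.
\end{proof}

\begin{lemma}\label{up}
Let $y\in\UU$ with $\Ec(y)<\infty$. Assume that $\ell_\e\to0$, or that $y$ is injective on $\overline\o$. Then there are $v_\e\in\GV_\e$, for small $\e$, such that $v_\e\to y$ and $\limsup\Ec_\e(v_\e)\le\Ec(y)$.
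\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to reach $y$ and $\Ec(y)$ up to arbitrarily small errors.

\textit{Step 1. Reduction.} Extend $y$ by $I_d$ below $\gamma$. With $x_0=(L/2,-1)$ and $\vartheta<1$, consider the maps
\[
x'\mapsto x_0+\vartheta^{-1}\big(y(x_0+\vartheta(x'-x_0))-x_0\big).
\]
They are nets on a neighborhood of $\overline\o$, and they equal $I_d$ near $\overline\gamma$. As $\vartheta\to1$, they converge to $y$ uniformly and in energy. If $y$ is injective on $\overline\o$, they are injective too for $\vartheta$ near $1$. Indeed, the extended map is locally injective by Lemma \ref{bilip}, so it is injective on a relative neighborhood of $\overline\o$. We may therefore assume that $y$ itself has these properties.

\textit{Step 2. Mollification.} Let $\wt y$ and $\wt R^\alpha$ be the convolutions of $y$ and $R^\alpha$ with a radial mollifier supported in $B(0,\e)$. Then $\partial_\alpha\wt y=\wt R^\alpha\Ge_1$. Set
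\[
\eta_m^2=\e^2+\int_{B(x_m,2\e)}\big(|\nabla R^1|^2+|\nabla R^2|^2\big)dx',\qquad\text{so that}\quad\sum_m\eta_m^2\le C,\quad\max_m\eta_m\to0 .
\]
Let $c_m$ be the mean of $\partial_1y\cdot\partial_2y$ on $\o_m$. By Poincar\'e's inequality, there is a point of $\o_m$ at which the admissible pair $(R^1,R^2)$ is within $C\eta_m$ of its mean. We rotate its second member about the normal by an angle $O(\eta_m)$ to obtain an admissible pair $(\wh R_m^1,\wh R_m^2)$ with cosine $c_m$. On $\o_m$ we then have
\begin{equation}\label{moll}
|\wt R^\alpha-\wh R_m^\alpha|+\e|\nabla\wt R^\alpha|\le C\eta_m,\qquad|(\wt R^\alpha)^T\wt R^\alpha-I|\le C\eta_m^2 .
\end{equation}
The first estimate is again Poincar\'e's inequality; it is the standard way to mollify $H^1$ maps from a surface into a manifold \cite{SU}. The second holds because $I-\wt R^T\wt R$ is the weighted mean of $(R-\wt R)^T(R-\wt R)$.

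Let $w^\alpha(x',z)$ be smooth, compactly supported in $x'\in\o$, and $2$-periodic in $z_1$. On a yarn of direction $\alpha$ write $x=x_m+\e O_\alpha z$ with $\sigma_m^\alpha=1$, and let $\wh x=x_m+\e z_1\Ge_\alpha$. Define
\[
V_\e(x)=\wt y(\wh x)+\e\wt R^\alpha(\wh x)\big(z_\perp+\e w^\alpha(\wh x,z)\big).
\]
This map equals $I_d$ near $\gamma$. Above any square $\o_m$, the matrix $F=\nabla V_\e\,O_\alpha$ satisfies
\[
F=\wt R^\alpha+\e(\partial_\alpha\wt R^\alpha z_\perp)\otimes\Ge_1+\e\wt R^\alpha\nabla_zw^\alpha+O(\e\eta_m)=\wh R_m^\alpha+O(\eta_m).
\]
By \eqref{moll},
\[
\sqrt{F^TF}=I+\e\sym G_\e+O(\eta_m^2),\qquad G_\e=\big((\wt R^\alpha)^T\partial_\alpha\wt R^\alpha z_\perp\big)\otimes\Ge_1+\nabla_zw^\alpha,\qquad\e|G_\e|\le C\eta_m .
\]
Hence $W(F)=\e^2Q(G_\e)+o(1)\,\eta_m^2$, with $o(1)$ uniform in $m$.

For $x',\wh x\in\o_m$, the difference $|\partial_\alpha\wt R^\alpha(\wh x)-\partial_\alpha R^\alpha(x')|$ is at most a constant times the mean of $|\partial_\alpha R^\alpha-\partial_\alpha R^\alpha(x')|$ on $B(x',3\e)$. This mean tends to zero in $L^2(\o)$, and the same is true with $R^\alpha$ in place of $\partial_\alpha R^\alpha$. Since the two halves of $Y^\#$ alternate like a checkerboard, we obtain
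\begin{equation}\label{bend}
\Ec_\e(V_\e)\to\sum_\alpha\frac12\int_\o\int_{Y^\#}Q\big((k^\alpha\times z_\perp)\otimes\Ge_1+\nabla_zw^\alpha\big)\,dz\,dx' .
\end{equation}
The minimizer in \eqref{cell} is linear in $k^\alpha\in L^2(\o)^3$. By density, we can choose $w^\alpha$ so that this limit is as close as we wish to $\sum_\alpha\int_\o Q^{hom}(k^\alpha)\,dx'$.

\textit{Step 3. Correction at the crossings.} On the yarn of direction $\alpha$ through $x_m$, put
\[
X=\e^{-1}\wh R_m^\alpha O_\alpha^T(x-x_m),\qquad S_m(x)=\wt y(x_m)+\e X .
\]
By \eqref{moll}, above $\o_m$ we have
\[
\e^{-1}|V_\e-S_m|+|\nabla V_\e-\nabla S_m|\le C\eta_m .
\]
If $d>0$, then $\Ec(y)<\infty$ implies $|c_m|<c_*$. In this case let $U_m^1,U_m^2$ be the fields of Lemma \ref{Hup} for the pair $(\wh R_m^1,\wh R_m^2)$ and $t=t_\e$, rotated into the position of this crossing. If $d=0$, let $U_m^\alpha=0$.

Fix a small $\rho>0$ and a smooth cut-off function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Above $\o_m$ we define
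\[
v_\e=V_\e+\chi(|X|/\rho)\,(S_m-V_\e)+\e\,U_m^\alpha(X).
\]
Then $v_\e$ is clamped, $v_\e\to y$, and $\gap_m(v_\e)\le2t_\e^{1/4}\le g$ for small $\e$.

In the region $\rho/2<|X|<\rho$ we have $|\nabla v_\e-\nabla S_m|\le C\eta_m/\rho$, which tends to zero uniformly in $m$. These regions contribute at most
\[
C\sum_m\rho^3\,(\eta_m/\rho)^2\le C\rho
\]
to $\Ec_\e(v_\e)$, with $C$ independent of $\rho$.

In the region $|X|<\rho/2$ we have $v_\e=\wt y(x_m)+\e(X+U_m^\alpha(X))$. For $d=0$ this costs no energy. For $d>0$ we use Lemma \ref{Hup}, the identity $t_\e^{5/2}=d^{5/2}\e^2$, and Jensen's inequality $\e^2\Psi(c_m)\le\int_{\o_m}\Psi(\partial_1y\cdot\partial_2y)$. The contribution of these regions is at most
\[
(1+\eta)\,d^{5/2}\int_\o\Psi(\partial_1y\cdot\partial_2y)\,dx'+C\int_{\o_\e(c')}\Psi(\partial_1y\cdot\partial_2y)\,dx',
\]
where $\o_\e(c')$ is the union of the squares with $|c_m|>c'$. Its area is at most $C/\Psi(c')$. So the last integral tends to zero as $c'\to c_*$, uniformly in $\e$. Together with \eqref{bend}, this gives the energy bound up to an arbitrarily small error.

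\textit{Step 4. Non-interpenetration.} The gradient of $v_\e$ is uniformly close to $SO(3)$, so its determinant is positive. Suppose that $v_\e(x)=v_\e(\bar x)$ for two points in a ball of radius $\ell_\e$. We have $|v_\e(x)-y(x')|\le C\e$. By Lemma \ref{bilip}, $y$ is bi-Lipschitz at small distances, and on all of $\overline\o$ if it is injective. Under either hypothesis, therefore, $|x-\bar x|\le C\e$.

Let $x$ lie above $\o_m$. Let $\Sigma$ be the sheared weave \eqref{weave} of the pair $(\wh R_m^1,\wh R_m^2)$, translated so that $\Sigma(x_m)=\wt y(x_m)$. For every fixed $M$, \eqref{moll} and the bound on $U_m^\alpha$ give
\[
\e^{-1}|v_\e-\Sigma|+|\nabla v_\e-\nabla\Sigma|=o(1)\quad\text{on }B(x_m,M\e),
\]
uniformly in $m$. There are three cases.
\begin{itemize}
\item The points lie on the same yarn. They are joined inside it by a path of length at most $C|x-\bar x|$. So $|v_\e(x)-v_\e(\bar x)|\ge(1-o(1))|x-\bar x|$, and $x=\bar x$.
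\item The points lie on distinct parallel yarns. This is excluded by Lemma \ref{geom}(i).
\item The points lie on a warp and a weft, which cross at $x_{m'}$. By Lemma \ref{geom}(i), both points belong to $B(x_{m'},\rho\e/2)$ for small $\e$. There the images of the two open yarns are disjoint, by Lemma \ref{Hup} if $d>0$ and by Lemma \ref{geom}(i) if $d=0$.
\end{itemize}
Hence $v_\e$ is injective in every ball of radius $\ell_\e$, and $v_\e\in\GV_\e$.
\end{proof}

\subsection{The limit problem}

For $y\in\UU$ set
\[
\Jc(y)=\Ec(y)-|Y^\#|\int_\o f\cdot(y-I_d)\,dx' .
\]

\begin{theorem}\label{main}
Let $W$ satisfy \eqref{W}, and let $d\ge0$, $0<g\le g_0$ and $f\in L^2(\o)^3$.
\begin{itemize}
\item[(i)] Every sequence $v_\e\in\GV_\e$ with $\Ec_\e(v_\e)\le C$ has a subsequence which converges to some $y\in\UU$, and along it $\liminf\Ec_\e(v_\e)\ge\Ec(y)$.
\item[(ii)] Let $y\in\UU$ with $\Ec(y)<\infty$. If $\ell_\e\to0$, or if $y$ is injective on $\overline\o$, there are $v_\e\in\GV_\e$ with $v_\e\to y$ and $\Ec_\e(v_\e)\to\Ec(y)$.
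\item[(iii)] The functional $\Jc$ has a minimizer on $\UU$. If $\ell_\e\to0$, or if some minimizer is injective on $\overline\o$, then
\[
\lim_{\e\to0}\frac{\mathsf m_\e}{\e^3}=\min_{y\in\UU}\Jc(y),
\]
and every sequence $v_\e\in\GV_\e$ with $\Jc_\e(v_\e)\le\mathsf m_\e+o(\e^3)$ has a subsequence converging to a minimizer. If $\|f\|_{L^2(\o)}$ is small, all minimizers are injective on $\overline\o$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Lemmas \ref{comp}, \ref{low} and \ref{up}.

The total thickness of the yarns above $x'$, divided by $\e$, is bounded and converges weakly-$*$ to $|Y^\#|$. So the force term of $\e^{-3}\Jc_\e(v_\e)$ converges to that of $\Jc(y)$ whenever $v_\e\to y$. Applying (ii) to $y=I_d$ gives $\mathsf m_\e\le C\e^3$. By Lemma \ref{apriori}, almost minimizers have bounded $\Ec_\e$. By (i), along a subsequence they converge to some $y$ with $\Jc(y)\le\liminf\e^{-3}\mathsf m_\e$.

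By (ii), $\limsup\e^{-3}\mathsf m_\e\le\Jc(\bar y)$ for every $\bar y\in\UU$ if $\ell_\e\to0$, and for every injective $\bar y$ in general. The choice $\ell_\e=\e$ shows that $\Jc$ has a minimizer. The convergence statements follow.

Finally, a minimizer satisfies $\Jc(y)\le\Jc(I_d)$. Since $\Psi\ge\Psi(0)$ and $|y-I_d|\le C$, \eqref{hess} yields $\|\nabla^2y\|_{L^2}^2\le C\|f\|_{L^2}$. For small $f$, Lemma \ref{bilip} applies with $S=\o$.
\end{proof}

\begin{remark}
The limit does not depend on $g$. If $d=0$, the recovery sequence has $\gap_m=0$ at every crossing. In that case Theorem \ref{main} also holds for any sequence of gaps $g_\e\in[0,g_0]$, including pin-jointed yarns.
\end{remark}

\section{Comparison to \cite{GOWvK}}

For glued yarns, \cite[Proposition 3.1]{GOWvK} extends each deformation to a full plate with comparable distance from the rotations. At the energy scale $\e^3$, the compactness theorem \cite[Theorem 4.1]{FJM} then forces the limit to be an isometric immersion. So a glued textile can only take developable shapes.

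The space $\UU$ is much larger. For small $\eta$, Picard iteration solves the system
\[
\partial_2a=\partial_1b=\eta\,x_2\,a\times b,\qquad a=\Ge_1\text{ on }\{x_2=0\},\qquad b=\Ge_2\text{ on }\{x_1=0\}.
\]
The solution consists of unit vectors and is the gradient of a smooth $y\in\UU$. The Gauss curvature of this net is $-\eta^2x_2^2+O(\eta^3)$.

The energy \eqref{intro} is of the type proposed in \cite{WP,SdI}, and all its coefficients are now determined. As an illustration, take a simple shear with $\partial_1y=\Ge_1$ and $\partial_2y=(\cos\theta(x_2),\sin\theta(x_2),0)$. Its energy is
\[
L\int_0^L\big(B_3\,\theta'^2+d^{5/2}\Psi(\cos\theta)\big)\,dx_2,\qquad\theta_*\le\theta\le\pi-\theta_* .
\]
Expanding \eqref{formula} at $\tau=0$ gives
\[
\Psi(c)=\frac{8\mu_*}{15}\Big(\frac{\kappa(1-\pi^2\kappa^2)}{c_*}\Big)^{1/2}\Big(1+\frac{c^2}{3c_*^2}+O(c^4)\Big).
\]
Thus a compressed weave has a positive shear modulus even without friction. Shear elongates the contact ellipses, and the energy diverges when they degenerate at the locking angle. For $d=0$ a uniform shear costs nothing until the yarns lock.

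\section{Stability of the weave}

We finally remove the gap condition. The argument is related to the construction of local minimizers by Kohn and Sternberg \cite{KS}, but here the barrier comes from the microstructure. We call $W$ polyconvex if it is a convex, lower semicontinuous function of $(F,\operatorname{cof}F,\det F)$.

\begin{theorem}\label{stab}
Assume that $\ell_\e\to0$, or that $\Jc$ has a minimizer which is injective on $\overline\o$.
\begin{itemize}
\item[(i)] For every $\eta\in(0,g]$ there is $\beta>0$ such that, for small $\e$ and all $v\in\GV_\e$,
\[
\max_m\gap_m(v)\ge\eta\quad\Longrightarrow\quad\Jc_\e(v)\ge\mathsf m_\e+\beta\e^3 .
\]
\item[(ii)] Let $W$ be polyconvex. For small $\e$, the infimum $\mathsf m_\e$ is attained. Every minimizer $v_\e$ is a local minimizer of the contact problem without gap condition:
\[
\Jc_\e(v_\e)\le\Jc_\e(v)\qquad\text{for all }v\in\GD_\e\text{ with }\|v-v_\e\|_{L^\infty}\le g\e/4 .
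\]
Moreover, $\max_m\gap_m(v_\e)\to0$, and a subsequence of $v_\e$ converges to a minimizer of $\Jc$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Proposition \ref{lock} with $\eta/2$, and call the resulting constants $M$ and $2\beta$. Suppose that the claim fails along a sequence $v_\e$. Then $\Ec_\e(v_\e)$ is bounded. We may assume that $v_\e\to y$ and that crossings with gap at least $\eta$ converge to a point $x_*\in\overline\o$.

By the proposition, the sum of the $E_m$ in any fixed disc around $x_*$ is at least $2\beta$ for small $\e$. We apply Lemma \ref{low} outside the closed disc and let the radius tend to zero. By Theorem \ref{main}(iii),
\[
\liminf\e^{-3}\Jc_\e(v_\e)\ge\Jc(y)+2\beta\ge\lim\e^{-3}\mathsf m_\e+2\beta .
\]
This contradicts $\Jc_\e(v_\e)<\mathsf m_\e+\beta\e^3$.

(ii) Fix $\e$. By Lemma \ref{apriori} and \eqref{W}, a minimizing sequence is bounded in $W^{1,r}$. Since $r>3$, a subsequence converges uniformly on each yarn, and all minors of its gradients converge weakly in $L^{r/3}$. So the energy is lower semicontinuous \cite{Ball}, and the limit has a positive determinant a.e. The clamping, the gap condition and \eqref{CN} pass to the limit. Hence a minimizer exists.

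By (i), the gaps of the minimizers tend to zero uniformly. Once they are below $g/2$, every $v\in\GD_\e$ with $\|v-v_\e\|_{L^\infty}\le g\e/4$ belongs to $\GV_\e$. The convergence is contained in Theorem \ref{main}(iii).
\end{proof}

In particular, consider a path in $\GD_\e$, continuous for the uniform norm, which starts at a minimizer and leaves $\GV_\e$. It passes through a deformation with $\max_m\gap_m=g$, so it has to climb an energy barrier $\beta\e^3$. The textile is therefore held together by its interlacing alone, and its lowest woven states are described by the Chebyshev net energy \eqref{intro}.

\end{document}
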